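# Constant Regret without Regularization: Long-Memory Optimistic Fictitious Play in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimistic Fictitious Play (OFP) best responds to the opponent's history with the last observation counted twice. It has constant total regret in $2\times2$ zero-sum games with a unique interior equilibrium, and experiments have suggested the same for larger games. We show that this fails: OFP has regret $\Omega(\sqrt T)$ in a nondegenerate $5\times5$ game with a unique interior equilibrium, along a run with no ties. We then prove that constant regret is nevertheless attainable without regularization in every dimension. Give an observation of age $k$ the weight $1+a_k$, where $a_1\ge1$ and $a_k$ decreases regularly to zero. Best responding to these weights has bounded total regret in all nondegenerate zero-sum games, on two players or on a network, if and only if $\sum_k a_k=\infty$. In particular, the weights $1+1/k$ give $O(1/T)$ convergence to Nash Equilibrium in almost every zero-sum game. Nondegeneracy cannot be dropped.

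## 1 Introduction

*Fictitious Play* (FP) is one of the oldest learning rules for games [5]. In each round, every agent best responds to the past play of the others. The rule has no step size and no regularizer, and it needs only a best-response oracle. Robinson [16] proved that its time-average converges to equilibrium in two-player zero-sum games. However, the convergence can be as slow as an arbitrarily small power of $T$, even when no ties occur [2].

Regularized learning can be accelerated by *optimism*, which gives extra weight to the latest observation. The sum of the agents' regrets then stays bounded, and the time-average converges at rate $O(1/T)$ [15, 18]. The proofs need a bounded step size, so they say nothing about FP. Abernethy, Lai and Wibisono [1] proposed an optimistic version of FP. Lazarsfeld, Piliouras, Sim and Skoulakis [11] proved that it has constant regret in $2\times2$ games with a unique interior equilibrium, and their experiments indicate constant regret in much larger games. Beyond two strategies, their motivating question has remained open:

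**Question.** *Does Optimistic Fictitious Play have constant regret in zero-sum games of arbitrary size? If not, does some other unregularized variant of Fictitious Play?*

The first answer is no, and the second is yes for almost every game. What matters is how long the extra weight on an observation lasts.

**Informal Theorem.** *Suppose that agents best respond to the past with weight $1+k^{-\beta}$ on the observation of age $k$. If $0<\beta\le1$, total regret is bounded in every nondegenerate zero-sum game. If $\beta>1$, and also for OFP, total regret is $\Omega(\sqrt T)$ in some nondegenerate $5\times5$ game.*

**Our Contributions.** To our knowledge, this is the first constant regret bound for a variant of FP in generic zero-sum games of every size. The same weights work for all such games, with any initialization and any tie-breaking. On the negative side, we also show that OFP can be forced to reproduce any tie-free run of FP. Its worst-case exponent is therefore no better than that of FP.

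Our starting point is the approach of Piliouras, Ratliff, Sim and Skoulakis [14] to optimistic gradient ascent in network games. They merge all agents into a single learner on a polytope, with a payoff matrix that is skew-symmetric on that polytope. They then combine skew-symmetry with a polyhedral error bound. We apply this scheme to *every face* of the polytope. Skew-symmetry yields an exact energy identity on each face, in which memory supplies the negative terms that a regularizer would normally provide. An induction over faces shows that these terms pay for all discretization errors when $\sum_k a_k=\infty$.

**Related Work.** The closest result is the $2\times2$ theorem of [11]. For plain FP, regret $O(\sqrt T)$ is known for diagonal matrices under lexicographic tie-breaking [1]. Daskalakis and Pan [7] proved an $\Omega(T^{1-1/n})$ lower bound under adversarial tie-breaking. Without ties, Wang [19] obtained regret of order $T^{2/3}$, and Abernethy, Lazarsfeld and Wibisono [2] obtained exponents arbitrarily close to $1$. These lower bounds do not concern optimistic play. The symmetric form of a network zero-sum game goes back to Cai and Daskalakis [6]. Appendix A credits the other ideas we use.

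## 2 Preliminaries

### 2.1 Network Zero-Sum Games

Each vertex $u$ of a graph is an agent who chooses $x^u$ from a polytope $\mathcal X_u$. This is a simplex for normal form games and a treeplex for extensive form games. Her payoff is $\sum_{u'}\langle x^u,A^{uu'}x^{u'}\rangle$, summed over her neighbors. The game is *zero-sum* if the payoffs always add up to zero. A two-player matrix game $A$ is the case $A^{12}=A$, $A^{21}=-A^\top$.

Let $\mathcal X=\prod_u\mathcal X_u$, let $J$ be the matrix with blocks $A^{uu'}$, and put
$$\omega(x,x')=\langle x,Jx'\rangle,\qquad H(v)=\max_{x\in\mathcal X}\langle x,v\rangle .$$
The zero-sum condition says that $\omega(x,x)=0$ on $\mathcal X$. Applying it to $x$, $x'$ and their midpoint gives the restricted skew-symmetry of [6, 14]:
$$\omega(x,x')=-\omega(x',x).\tag{1}$$
By bilinearity, (1) holds on the linear span of $\mathcal X$.

### 2.2 Regret and Equilibria

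For profiles $x_0,x_1,\ldots\in\mathcal X$, let $y_T=\sum_{t<T}Jx_t$. As in [11], *regret* means the sum of the agents' external regrets. Realized payoffs cancel in this sum, so
$$\mathrm{Reg}(T)=H(y_T)\ge0 .$$
The Nash Equilibria form the polytope $\mathcal X^*=\{x\in\mathcal X:H(Jx)\le0\}$. The time-average of the first $T$ profiles is a $\mathrm{Reg}(T)/T$-approximate Nash Equilibrium. By Hoffman's error bound [10], its distance from $\mathcal X^*$ is $O(\mathrm{Reg}(T)/T)$.

## 3 Our Setting

### 3.1 Fictitious Play with Optimistic Memory

For a sequence $(a_k)_{k\ge1}$, write
$$w_k=1+a_k,\qquad d_k=a_k-a_{k+1},\qquad z_k=d_k-d_{k+1}.$$

**Definition 1.** The sequence $a$ is a *kernel* if $a_k\to0$ and $z_1\ge z_2\ge\dots\ge0$. It has *long memory* if $\sum_ka_k=\infty$, and *short memory* otherwise.

For a kernel, both $d_k=\sum_{j\ge k}z_j$ and $a_k=\sum_{j\ge k}d_j$ are nonnegative and nonincreasing.

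**Definition 2.** A *run of $a$-FP* is a sequence $x_0,x_1,\ldots\in\mathcal X$ such that
$$x_t\in\operatorname*{argmax}_{x\in\mathcal X}\langle x,v_t\rangle,\qquad v_t=JV_t,\qquad V_t=\sum_{s<t}w_{t-s}x_s .\tag{2}$$
Since $v_0=0$, the profile $x_0$ is arbitrary. The run is *tie-free* if the maximizer is unique for all $t\ge1$.

Because $\mathcal X$ is a product, (2) says that each agent best responds to a weighted sum of her own past payoff vectors. The kernel $a=0$ gives FP, and $a=(1,0,0,\dots)$ gives OFP. The sequences $k^{-\beta}$ with $\beta>0$ and $\rho^{k-1}$ with $0<\rho<1$ are also kernels.

### 3.2 Nondegenerate Games

Faces of $\mathcal X$ are nonempty and include $\mathcal X$ itself. For a face $F$, let $L_F$ be the linear span of $F-F$.

**Definition 3.** A point $p\in F$ *equalizes* $F$ if $\omega(\cdot,p)$ is constant on $F$. The game is *nondegenerate* if every point that equalizes a face lies in the relative interior of that face.

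The constant in this definition is necessarily $\omega(p,p)=0$.

**Lemma 1.**

1. *In a nondegenerate game, a face $F$ has at most one equalizing point. If it has one, then $\omega$ is a nonsingular bilinear form on $L_F$.*
2. *A two-player matrix game is nondegenerate if, for every $k$, no strategy with support size $k$ gives the same payoff to $k+1$ actions of the opponent.*
3. *Fix the action sets and a graph without isolated vertices. Among the zero-sum normal form games on this graph, the nondegenerate ones form an open set of full measure.*

Extensive form games are often degenerate, because of ties off the path of play. The proof of part 3 shows that arbitrarily small side payments remove such degeneracy.

## 4 Our Convergence Results

**Theorem 1.** *Let $a$ be a kernel with long memory. For every nondegenerate network zero-sum game there is a constant $C$ such that every run of $a$-FP satisfies*
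$$\mathrm{Reg}(T)\le C\qquad\text{for all }T.$$
*Consequently, the time-average is within distance $O(1/T)$ of $\mathcal X^*$.*

The constant depends on the game and the kernel. Our proof uses compactness and gives no explicit value for it.

**Theorem 2.** *Let $a$ be a kernel with short memory and $a_1\ge1$, such as that of OFP. There is a nondegenerate $5\times5$ zero-sum game with a unique, fully mixed equilibrium in which a tie-free run of $a$-FP has $\mathrm{Reg}(T)=\Omega(\sqrt T)$.*

**Corollary 1.** *A kernel with $a_1\ge1$ has bounded regret in every run of every nondegenerate zero-sum game if and only if $\sum_ka_k=\infty$.*

In larger games, OFP inherits the lower bounds for FP.

**Theorem 3.** *Consider a tie-free run of FP in an $m\times n$ zero-sum game, with regret $\mathrm{Reg}_{\rm FP}$. There are a zero-sum game with $mn+2$ actions per player, a tie-free run of OFP in it, a constant $c>0$ and integers $N(T)=\Theta(T)$ such that*
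$$\mathrm{Reg}(T)\ge c\cdot\mathrm{Reg}_{\rm FP}(N(T)).$$

Applied to the games of [2], this shows that no fixed $\gamma>0$ gives OFP regret $O(T^{1-\gamma})$ in all zero-sum games. Finally, no kernel removes the need for nondegeneracy in Theorem 1.

**Proposition 1.** *For every kernel, $\mathrm{Reg}(T)=o(T)$ in every network zero-sum game. However, there are a $2\times3$ game and an initial profile for which regret is unbounded under every kernel and every choice of pure best responses.*

We now describe the steps behind Theorem 1. All proofs are in Appendix B. The lower bounds are constructed in Section 5.

Rescaling $J$ does not change the runs, so we assume here that $|\omega|\le1$ on $\mathcal X\times\mathcal X$. Let
$$H_t=H(v_t),\qquad g_t(x)=H_t-\langle x,v_t\rangle .$$
The function $g_t$ is affine and nonnegative on $\mathcal X$, and $g_t(x_t)=0$. Set $\kappa_1=w_1+d_1$ and $\kappa_k=-z_{k-1}$ for $k\ge2$. The *balance* of an interval $I$ of rounds is
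$$B(I)=\sum_{s,t\in I,\ s<t}\kappa_{t-s}\,g_t(x_s).$$
The terms with $t-s=1$ are discretization errors. All other terms are nonpositive.

**Lemma 2.** *For every game and kernel, $\mathrm{Reg}(T)\le\max_{t\le T}H_t$ and $H_t\le B([0,t])$.*

Errors of constant size may occur in a constant fraction of the rounds, so they cannot simply be added up. We treat two regimes separately. First, when play leaves a face after a long stay, the earlier strategies become much worse than the current ones.

**Lemma 3.** *For every nondegenerate game and every kernel, there are $c>0$ and $\ell_0$ with the following property. Let $\tau\ge\ell\ge\ell_0$, and suppose that in some run a face contains $x_{\tau-\ell},\dots,x_{\tau-1}$ but not $x_\tau$. Then*
$$\sum_{s=\tau-\ell}^{\tau-1}\ \sum_{t=\tau+1}^{\tau+\ell}g_t(x_s)\ge c\,\ell^3 .$$

Second, while play stays in a face that has an equalizing point, the balance nearly telescopes.

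**Lemma 4.** *Let $F$ be a face with an equalizing point in a nondegenerate game. There are $\theta_F,K_F>0$ with the following property. Suppose that $x_t\in F$ for all $t\in I=[\tau,\tau']$, and put $r_t=\max_{x\in F}g_t(x)$ and $b(t)=B([\tau,t])$. Then there are numbers $E_t$, $t\in I$, with*
$$\theta_Fr_t\le E_t\le(1+2a_1)r_t$$
*such that, for all $s\le t$ in $I$,*
$$\big|b(t)-b(s)-(E_t-E_s)\big|\le K_F\,a_{s-\tau+1}\max_{s\le j\le t}r_j .$$

Long memory makes the gain from Lemma 3, summed over all scales $\ell$, exceed any given constant. This allows an induction on the dimension of the face.

**Lemma 5.** *Under the hypotheses of Theorem 1, each face $F$ has a constant $C_F\ge0$ such that, in every run, $B(I)\le C_F$ whenever $x_t\in F$ for all $t\in I$.*

Theorem 1 follows from Lemma 2 and Lemma 5 with $F=\mathcal X$.

## 5 Lower Bound Constructions

We embed a given game in a larger one, in which its actions are played only at widely spaced rounds. A short memory fades between these rounds, so the embedded game is played by plain FP.

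Let $a$ have short memory and $a_1\ge1$, and put $\eta=1/(100w_1)$. Let $M$ be a skew-symmetric $n\times n$ matrix with $|M_{ij}|\le\eta$. We call its actions *main* and add two *clock* actions $U$ and $D$. For $\varepsilon>0$ and $\lambda\in[0,\eta]^n$, define a skew-symmetric matrix $K$ by
$$K_{ij}=M_{ij}+3(\lambda_i-\lambda_j),\quad K_{Ui}=1+\varepsilon\lambda_i,\quad K_{Di}=-2+\varepsilon\lambda_i,\quad K_{DU}=\varepsilon .\tag{3}$$
The only role of $\lambda$ is to make the game nondegenerate.

Let $\xi_0$ be a mixed main strategy. Suppose that for each $N\ge1$ the vector $\sigma_N=M\sum_{j<N}\xi_j$ has a unique largest coordinate, and that $\xi_N$ is the corresponding pure strategy. We call $(\xi_N)$ an *FP sequence* for $M$. It has *margin* $\delta$ if the largest coordinate always exceeds the others by at least $\delta$.

**Lemma 6.** *Let $(\xi_N)$ be an FP sequence for $M$. Assume one of the following:*

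- *it has margin $\delta>0$, and $\lambda_i\le\delta/4$ for all $i$;*
- *the kernel has finite support, and $\lambda=0$.*

*Then there are arbitrarily small $\varepsilon>0$ for which the run of $a$-FP in the matrix game $K$, started at $(\xi_0,\xi_0)$, is tie-free and has the following form. Both players play $\xi_0,\xi_1,\dots$ at rounds spaced between $1/\varepsilon$ and $5/\varepsilon$ apart, and play clock actions otherwise. If $N(T)$ main rounds precede round $T$, then*
$$\mathrm{Reg}(T)\ge\frac{2\varepsilon}{3+\varepsilon}\max_i(\sigma_{N(T)})_i .$$

For Theorem 2 we take $M$ to be Rock-Paper-Scissors. For Theorem 3 we take the symmetric form $\omega$ of the given game.

## 6 Conclusion

Best responses with fixed weights achieve constant regret in almost every zero-sum game, provided that the optimistic bonus is not summable. The usual one-step bonus fails in a nondegenerate game with five actions.

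Three questions remain open. We do not know how the constant in Theorem 1 grows with the dimension. The games of Theorem 2 are nondegenerate, but we have not shown that OFP fails on a set of games of positive measure. They are also not diagonal, so they do not decide the informal conjecture of [1] on diagonal matrices.

# Appendix

## A Additional Related Work

**Variants of Fictitious Play.** Predicting the opponent through a filter of past play appears in the continuous-time dynamics of Shamma and Arslan [17]. Other variants compute the opponent's next best response [4] or optimize the step size [12]. In our model the weights are fixed in advance, each agent sees only her own payoff vectors, and regret is measured on the unweighted sequence of play.

**Proof Techniques.** Induction over subgames is Robinson's method [16], and induction on dimension also underlies the perceptron cycling theorem [3]. The conservation law in Lemma 7 below is the continuous-time argument of Hofbauer [9] and Harris [8]. Extracting dissipation from a convex kernel, as in Lemma 2, is in the spirit of the multipliers of Zames and Falb [20]. The game in Proposition 1 has a constant column and a continuum of equilibria, a configuration studied for plain FP by Moon [13].

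## B Omitted Proofs

### B.1 Proof of Lemma 1

*Part 1.* Let $p$ equalize $F$. Suppose that a nonzero $e\in L_F$ satisfies $\omega(e',e)=0$ for all $e'\in L_F$. Then every point of $F$ on the line $p+\mathbb Re$ equalizes $F$. This line meets the relative boundary of $F$, a contradiction. So $\omega$ is nonsingular on $L_F$. The difference of two distinct equalizing points would be such a vector $e$, which proves uniqueness.

*Part 2.* Let $(x,x')$ equalize the face given by action sets $S_1,S_2$. Then
$$|S_1|\le|\operatorname{supp}x'|\le|S_2|\le|\operatorname{supp}x|\le|S_1|,$$
so both supports are full.

*Part 3.* The games form a linear space. The degenerate ones form a closed set, since there are finitely many faces and their relative boundaries are compact.

Given a vector $c=(c^u)_u$, let one fixed neighbor of each agent $u$ pay her $\langle c^u,x^u\rangle$. This adds a zero-sum game that depends linearly on $c$. It changes $Jx$ by $c$ plus a vector orthogonal to $L_{\mathcal X}$.

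Let $P_F$ be the orthogonal projection onto $L_F$. In the new game, $p\in F$ equalizes $F$ exactly when $P_Fc=-P_FJp$. As $p$ ranges over the relative boundary of $F$, the right side covers a finite union of polytopes of dimension less than $\dim F$. So for every $J$, almost every $c$ gives a nondegenerate game. Fubini's theorem completes the proof. ∎

### B.2 Proof of Lemma 2

Comparing the coefficients of each $Jx_s$ gives
$$w_1y_t=v_t+\sum_{k=1}^{t-1}d_ky_{t-k}.$$
Since $H$ is sublinear and $H(y_s)\ge0$, we get $w_1H(y_t)\le H_t+a_1\max_{s<t}H(y_s)$. As $w_1=1+a_1$, the first claim follows by induction.

For the second claim, define
$$u_t=V_{t+1}-V_t=w_1x_t-\sum_{s<t}d_{t-s}x_s,\qquad\Phi_t=\langle u_t,v_t\rangle .\tag{4}$$
The coefficients of $u_t$ add up to $w_{t+1}$. Also $H_t\ge0$, because $\langle V_t,v_t\rangle=0$ and, for $t\ge1$, $V_t$ is a positive multiple of a point of $\mathcal X$. Hence
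$$\Phi_t=w_{t+1}H_t+\sum_{s<t}d_{t-s}g_t(x_s)\ge H_t .$$

By (1), $\langle u_{t-1},v_t-v_{t-1}\rangle=\omega(u_{t-1},u_{t-1})=0$. Moreover,
$$u_t-u_{t-1}=w_1x_t-\sum_{s<t}\kappa_{t-s}x_s,$$
with coefficients adding up to $-d_t$. Therefore
$$\Phi_t-\Phi_{t-1}=\langle u_t-u_{t-1},v_t\rangle=-d_tH_t+\sum_{s<t}\kappa_{t-s}g_t(x_s).$$
Summing from $\Phi_0=0$ gives $H_t\le\Phi_t\le B([0,t])$. ∎

### B.3 Proof of Lemma 3

Let $S(n)=\sum_{k\le n}a_k$, so that $S(n)=o(n)$. For $s<t$, the vector $V_t-V_s-\sum_{s\le j<t}x_j$ is a combination of profiles whose coefficients have absolute sum at most $2S(t-s)$. Thus
$$\Big|\langle x,v_t-v_s\rangle-\sum_{s\le j<t}\omega(x,x_j)\Big|\le2S(t-s)\qquad(x\in\mathcal X).\tag{5}$$
In particular, $H_t$ and $g_t(x)$ change by at most $\Lambda:=2+4a_1$ per round.

We first describe the large-scale limits of runs. This step does not use nondegeneracy.

**Lemma 7.** *Take a sequence of runs and integers $\tau_n\ge\ell_n\to\infty$. For $\rho\in[-1,1]$, put $t_n(\rho)=\tau_n+\lfloor\rho\ell_n\rfloor$ in the $n$-th run. Along a subsequence, the following hold.*

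1. *$x_{t_n(\cdot)}$ converges weak-$*$ to a function $\xi:[-1,1]\to\mathcal X$.*
2. *For each $x\in\mathcal X$, $g_{t_n(\cdot)}(x)/\ell_n$ converges uniformly to a function $\gamma(x,\cdot)$, which is either Lipschitz or identically $+\infty$.*
3. *$Z(\rho)=\{x:\gamma(x,\rho)=0\}$ is a face, and $\xi(\rho)\in Z(\rho)$ almost everywhere.*
4. *$(H_{t_n(\cdot)}-H_{\tau_n})/\ell_n\to0$ uniformly. When $\gamma(x,\cdot)$ is finite, its derivative is $-\omega(x,\xi(\rho))$ almost everywhere.*

*Proof.* Write each $x_t$ as a convex combination of vertices $e$. Every vertex with positive weight has $g_t(e)=0$. Pass to a subsequence along which these weights, as functions of $\rho$, converge weak-$*$ to functions $\mu_e$. This gives part 1 with $\xi=\sum_e\mu_ee$.

The bound $\Lambda$ and the Arzelà–Ascoli theorem give part 2 for vertices, and hence for all $x$ by affinity. They also give a Lipschitz limit $h$ of $(H_{t_n(\cdot)}-H_{\tau_n})/\ell_n$, with $h(0)=0$.

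The set $Z(\rho)$ is nonempty, because in every round $g_t$ vanishes at some vertex. It is convex and extreme, because each $g_t$ is affine and nonnegative. So it is a face. Before the limit, the weight of $e$ times $\min\{g_t(e)/\ell_n,1\}$ is zero. Hence $\int\mu_e\min\{\gamma(e,\cdot),1\}=0$, which proves part 3.

By (5), $h-\gamma(x,\cdot)$ has derivative $\omega(x,\xi)$ whenever it is finite. A Lipschitz function has derivative zero almost everywhere on its zero set. So almost everywhere, $h'=\omega(e,\xi)$ for every $e$ with $\mu_e>0$. Averaging with the weights $\mu_e$ gives $h'=\omega(\xi,\xi)=0$. This proves part 4. ∎

Suppose that Lemma 3 fails. Then there are instances with $\ell_n\to\infty$ in which the double sum is $o(\ell_n^3)$. Since $x_{\tau_n}$ lies outside the face in question, some vertex $e^*$ outside that face has $g_{\tau_n}(e^*)=0$. Pass to a subsequence along which the face $F$ and the vertex $e^*$ are fixed and Lemma 7 applies. Put
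$$Z=Z(0),\qquad p=\int_{-1}^0\xi .$$
Then $e^*\in Z$ and $p\in F$.

Expand each $x_s$ in the double sum into vertices. Every vertex $e$ with $\int_{-1}^0\mu_e>0$ must satisfy $\int_0^1\gamma(e,\rho)\,d\rho=0$. By continuity,
$$p\in Z(\rho)\qquad\text{for all }\rho\in[0,1].\tag{6}$$

For $x\in Z$, part 4 gives
$$\omega(x,p)=\gamma(x,-1)\ge0.\tag{7}$$
Thus $G=\{x\in Z:\omega(x,p)=0\}$ is a face. It contains $p$, and $p$ equalizes it. By nondegeneracy, $p$ lies in the relative interior of $G$. Hence $G\subseteq F$, and by (6), $G\subseteq Z(\rho)$ for all $\rho\in[0,1]$.

By continuity of $\gamma$ at the vertices, there is $\rho_0\in(0,1]$ with $Z(\rho)\subseteq Z$ for all $\rho\in[0,\rho_0]$. So $q=\rho_0^{-1}\int_0^{\rho_0}\xi$ belongs to $Z$. For $x\in Z$,
$$\omega(x,q)=-\gamma(x,\rho_0)/\rho_0\le0,\quad\text{with equality on }G.\tag{8}$$
In particular $\omega(q,p)=-\omega(p,q)=0$, so $q\in G$. By (8), $q$ equalizes $G$, and Lemma 1 gives $q=p$.

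Now (7) and (8) imply that $\omega(\cdot,p)=0$ on $Z$. Hence $Z=G\subseteq F$, which contradicts $e^*\in Z\setminus F$. ∎

### B.4 Proof of Lemma 4

We use an elementary error bound. If $p$ lies in the relative interior of $F$, then there is $\theta(p)>0$ such that
$$g(p)\ge\theta(p)\max_Fg\quad\text{for every affine }g\text{ that is nonnegative on }F.\tag{9}$$
Indeed, for small enough $\theta$ and every $x\in F$, we can write $p=\theta x+(1-\theta)x'$ with $x'\in F$.

Let $p$ be the equalizing point of $F$, and set $\theta_F=\theta(p)$. For $t\in I$, split the vector $u_t$ of (4) as $u_t=e_t+w_{t-\tau+1}p-f_t$, where
$$e_t=w_1x_t-\sum_{\tau\le s<t}d_{t-s}x_s-w_{t-\tau+1}p,\qquad f_t=\sum_{s<\tau}d_{t-s}x_s .$$
The coefficients of $e_t$ add up to zero, so $e_t\in L_F$. Define
$$E_t=\langle e_t,v_t\rangle=w_{t-\tau+1}g_t(p)+\sum_{\tau\le s<t}d_{t-s}g_t(x_s).$$
The upper bound on $E_t$ is immediate, and the lower bound follows from (9).

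By Lemma 1, there is a linear map $\Pi:\operatorname{span}\mathcal X\to L_F$ with $\omega(e,\Pi x)=\omega(e,x)$ for all $e\in L_F$. The bounded set $\Pi\mathcal X$ lies in $K_0(F-F)$ for some $K_0>0$. Hence
$$|\langle\Pi x,v_t\rangle|\le K_0r_t\qquad(x\in\mathcal X).\tag{10}$$

For $e\in L_F$ we have $\omega(e,p)=0$, and so
$$\langle e,v_{t+1}-v_t\rangle=\omega(e,u_t)=\omega(e,e_t-\Pi f_t).$$
By (1), this vanishes for $e=e_t-\Pi f_t$. Therefore $\tilde E_t=\langle e_t-\Pi f_t,v_t\rangle$ satisfies, for $\tau<t\le\tau'$,
$$\begin{aligned}\tilde E_t-\tilde E_{t-1}&=\langle e_t-e_{t-1},v_t\rangle+\langle\Pi(f_{t-1}-f_t),v_t\rangle\\&=b(t)-b(t-1)-d_{t-\tau}\,g_t(p)+\langle\Pi(f_{t-1}-f_t),v_t\rangle .\end{aligned}$$
The second line uses $e_t-e_{t-1}=w_1x_t-\sum_{\tau\le s<t}\kappa_{t-s}x_s+d_{t-\tau}p$.

The vector $f_{t-1}-f_t=\sum_{s<\tau}z_{t-1-s}x_s$ has nonnegative coefficients with sum at most $d_{t-\tau}$. By (10), the last two terms in the display have total absolute value at most $(1+K_0)d_{t-\tau}r_t$. Likewise, $|\tilde E_t-E_t|\le K_0a_{t-\tau+1}r_t$.

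Sum over rounds $s+1,\dots,t$ and use $\sum_{j>s}d_{j-\tau}=a_{s-\tau+1}$. This gives the lemma with $K_F=1+3K_0$. ∎

### B.5 Proof of Lemma 5

Let $C_0=\kappa_1\Lambda$. Since $g_t(x_{t-1})\le\Lambda$, we always have $B(I)\le C_0|I|$. If $I$ is split into consecutive intervals $I_1,\dots,I_n$, then
$$B(I)\le\sum_{j\le n}B(I_j)+\sum_{j<n}(C_0-D_j),\qquad D_j=\sum_{\substack{s\in I_j,\ t\in I_{j+1}\\ t-s\ge2}}z_{t-s-1}\,g_t(x_s)\ge0.\tag{11}$$

We argue by induction on $\dim F$. If $F$ is a vertex, then $g_t(x_s)=g_t(x_t)=0$ for $s,t\in I$, so $C_F=0$ works. Otherwise, let $C'$ be the largest constant among the proper faces of $F$, and let $r_t=\max_Fg_t$. All constants below are independent of the run and the interval.

**Choice of a threshold.** Exchanging nonnegative sums gives
$$\sum_ka_k=\sum_j\binom{j+2}{3}(z_j-z_{j+1}).$$
This series diverges. So, with $c$ and $\ell_0$ from Lemma 3, we can choose an integer $L$ such that
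$$c\sum_{\ell=\ell_0}^{L}\ell^3(z_{2\ell}-z_{2\ell+2})\ge C'+C_0 .\tag{12}$$
This is the only use of long memory.

If a set of vertices of $F$ lies in no proper face of $F$, then its barycenter is in the relative interior of $F$. Let $\theta$ be the smallest constant in (9) over these finitely many barycenters, and put $R=\Lambda L/\theta$. Call round $t$ *low* if $r_t\le R$.

**Claim.** *If play stays in $F$ during $I$ and no round of $I$ is low, then $B(I)\le C_1:=2C'+C_0$.*

*Proof.* Each $x_t$ with $t\in I$ lies in a proper face of $F$, since otherwise $r_t=0$. Split $I$ greedily from the left into maximal intervals $I_1,\dots,I_n$, during each of which play stays in one proper face.

Let $j<n$, and let $\tau$ be the first round of $I_{j+1}$. Consider the vertices of the smallest faces containing the profiles $x_s$, for $s\in I_j\cup\{\tau\}$. By maximality of $I_j$, these vertices lie in no common proper face of $F$. Each is a best response in one of these rounds, so $g_\tau\le\Lambda|I_j|$ at all of them. Thus $\theta r_\tau\le\Lambda|I_j|$, which gives $|I_j|>L$.

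If $j\le n-2$, both $I_j$ and $I_{j+1}$ are longer than $L$. Lemma 3 then applies at $\tau$ for each $\ell\in[\ell_0,L]$, and all its pairs $(s,t)$ occur in $D_j$. A pair that occurs at scale $\ell$ has $t-s\le2\ell$. So the sum of $z_{2\ell}-z_{2\ell+2}$ over the scales at which it occurs is at most $z_{t-s-1}$. By (12), $D_j\ge C'+C_0$.

Substituting this bound and $B(I_j)\le C'$ into (11) proves the claim. ∎

Now let $I=[\tau,\tau']$ be any interval during which play stays in $F$.

**Case 1: $F$ has no equalizing point.** By compactness, there is $c_F>0$ such that $\max_{x,x'\in F}\omega(x-x',p)\ge c_F$ for all $p\in F$. Let $s<t$ be low rounds of $I$, and take $p$ to be the average of $x_s,\dots,x_{t-1}$. Then (5) gives
$$c_F(t-s)\le2R+4S(t-s).$$
Since $S(n)=o(n)$, the difference $t-s$ is bounded by a constant. So $I$ splits into an interval of bounded length and at most two intervals without low rounds. The Claim and (11) bound $B(I)$.

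**Case 2: $F$ has an equalizing point.** Use the notation of Lemma 4, and choose $W$ with $K_Fa_W\le\theta_F/2$. If $I$ has no low round $t\ge\tau+W$, then $B(I)\le C_0(W+1)+C_1$. Otherwise, let $t_0$ and $t_1$ be the first and last such rounds. By the Claim and (11),
$$b(t_0)\le C_0(W+2)+C_1,\qquad b(\tau')-b(t_1)\le C_0+C_1 .\tag{13}$$

Let $r^*$ be the maximum of $r$ on $[t_0,t_1]$, attained in round $t$. If $r^*>R$, let $s\ge t_0$ be the last low round before $t$. The Claim and (11) give $b(t)-b(s)\le C_0+C_1$. By Lemma 4,
$$\theta_Fr^*\le E_t\le(1+2a_1)R+C_0+C_1+\tfrac12\theta_Fr^* .$$
So $r^*$ is bounded by a constant in either case. Applying Lemma 4 once more,
$$b(t_1)-b(t_0)\le(1+2a_1)R+\tfrac12\theta_Fr^* .$$
Together with (13), this bounds $B(I)=b(\tau')$. ∎

### B.6 Proof of Lemma 6

Since $K$ is skew-symmetric, both players have the same scores as long as they have played identically. We therefore follow one sequence $x_t$, with scores $v(t)=KV_t$, and check that its best responses are unique.

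For a weight vector $V$, let $V_\bullet$ be its total main weight, and let $M$ act on its main coordinates. From (3),
$$\begin{aligned}P(V)&:=(KV)_U-(KV)_D=3V_\bullet-\varepsilon(V_U+V_D),\\(KV)_i&=(MV)_i+\lambda_iP(V)-3\sum_j\lambda_jV_j-V_U+2V_D .\end{aligned}\tag{14}$$
Write $P_t=P(V_t)$.

Choose $\varepsilon$ small and transcendental over the countable field generated by the $a_k$ and the entries of $M$, $\lambda$ and $\xi_0$. As long as the plays after round $0$ are pure, $V_t$ has entries in this field. Then $P_t\ne0$ for $t\ge1$. Once $U$ has been played, we also have $v_D(t)\ne v_i(t)$, because the coefficient of $\varepsilon$ in their difference is positive.

Below, $o(1)$ and $O(1)$ refer to $\varepsilon\to0$ and are uniform in time. Let $L=\lceil\varepsilon^{-1/2}\rceil$. Short memory gives $\sum_{k\ge L}a_k=o(1)$.

Call a round $\tau$ *regular* if a main strategy is played in it, $u:=-P_\tau\in[0,7/4]$, and either $\tau=0$ or the previous $L$ plays were all $D$. Round $0$ is regular. Given a regular round $\tau$, we show that the next main round exists and is regular. Let $t=\tau+1+j$, where the $j$ rounds strictly between $\tau$ and $t$ are clock rounds.

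**Step 1: the better clock action.** By (14),
$$P_t=3-u-\varepsilon j+3a_{j+1}+o(1).\tag{15}$$
Thus $U$ beats $D$ when $\varepsilon j<3-u-o(1)$, and $D$ beats $U$ when $\varepsilon j>3-u+o(1)$.

**Step 2: main actions are not repeated.** Suppose that all $j$ clock plays were $U$, allowing $j=0$. Then
$$v_U(t)=v_D(\tau)-u+w_{j+1}+o(1).$$
We claim that every main action $i$ satisfies
$$v_i(t)\le v_D(\tau)+\tfrac1{25}-\sum_{k\le j}w_k+o(1).\tag{16}$$
The play in round $\tau$ contributes at most $4\eta w_1=1/25$ to $v_i(t)$. The plays of $U$ contribute at most $-\sum_{k\le j}w_k$. This proves (16) for $\tau=0$.

For $\tau>0$, the action $D$ was optimal in round $\tau-1$, and $v(\tau)-v(\tau-1)$ equals the column of $K$ for $D$, up to $o(1)$. Hence $v_i(\tau)\le v_D(\tau)+2+o(1)$. Between rounds $\tau$ and $t$, the aging of earlier plays changes $v_i$ by
$$-(2-\varepsilon\lambda_i)\sum_{k\le L}(a_k-a_{k+j+1})+o(1)\le-2a_1+o(1)\le-2+o(1).$$
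This proves (16). Since $w_1\ge2$, we obtain
$$v_U(t)-v_i(t)\ge2-\tfrac74-\tfrac1{25}-o(1)>0 .$$
So $U$ is played as long as $P_t>0$.

**Step 3: the next main round.** Let $j_U$ and $j_D$ count the plays of $U$ and $D$ since round $\tau$. We have $v_D(\tau)-\max_iv_i(\tau)=O(1)$. The bonuses $a_k$ contribute $O(1)$ to every score. Hence, for $j\le5/\varepsilon$,
$$v_D(t)-\max_iv_i(t)=j_U-2j_D+O(1).\tag{17}$$

By Steps 1 and 2, the first $(3-u-o(1))/\varepsilon$ clock plays are $U$. There follow $o(1/\varepsilon)$ rounds in which (15) does not determine the clock action, and in these rounds (17) is positive. After that, $D$ is played until (17) becomes negative. This happens at
$$\varepsilon j=\tfrac32(3-u)+o(1).$$

So the spacing between the two main rounds lies in $[1/\varepsilon,5/\varepsilon]$, and the last $L$ clock plays are $D$. By (15), the new value of $u$ is $(3-u)/2+o(1)\in[1/2,7/4]$. The next main round is therefore regular.

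**Step 4: the main action chosen.** Suppose that the main plays so far were $\xi_0,\dots,\xi_{N-1}$. In the next main round, all of them have age greater than $L$. By (14), up to a term independent of $i$,
$$v_i=(\sigma_N)_i+\lambda_iP+\mathrm{err}_i,\qquad|P|\le2,\qquad|\mathrm{err}_i|\le\eta\sum_{k>L}a_k .$$
Under the first hypothesis, the last two terms change any difference of scores by at most $\delta/2+o(1)<\delta$. Under the second hypothesis, they vanish for small $\varepsilon$. In both cases the unique best response is $\xi_N$. This completes the induction.

**Step 5: regret.** Let $\zeta^i$ be the mixed strategy with weights proportional to $\varepsilon$, $2-\varepsilon\lambda_i$ and $1+\varepsilon\lambda_i$ on $i$, $U$ and $D$. From (3) and (14),
$$\langle\zeta^i,KV\rangle=\frac{\varepsilon}{3+\varepsilon}(MV)_i\qquad\text{for every }V.\tag{18}$$
Take $V=\sum_{t<T}x_t$. Since $\mathrm{Reg}(T)$ is twice the largest coordinate of $KV$, the stated bound follows. ∎

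### B.7 Proof of Theorem 2

Let $n=3$, with $M_{i+1,i}=\eta$ and $M_{i,i+1}=-\eta$, indices modulo $3$. Take
$$\xi_0=(\tfrac12,\tfrac14,\tfrac14),\qquad\lambda=\tfrac{\eta}{1000}(0,1,3),\qquad\varepsilon\le\tfrac1{100}.$$

**Regret.** We have $\sigma_1/\eta=(0,\frac14,-\frac14)$, and pure plays change these coordinates by integers. So the FP sequence has margin $\eta/4$, and Lemma 6 applies.

While action $i$ is played, its coordinate of $\sigma_N$ is constant, that of $i+1$ rises by $\eta$ per step, and the third falls. Each change of leader therefore raises the maximum by an amount in $[\eta/4,\eta]$. The coordinates add up to zero, so the $k$-th leader lasts $O(k)$ steps. Hence $\max_i(\sigma_N)_i=\Omega(\sqrt N)$, and Lemma 6 gives $\mathrm{Reg}(T)=\Omega(\sqrt T)$.

**Nondegeneracy.** We verify part 2 of Lemma 1. Let a strategy $x$ use $k$ main actions, with total weight $m$, and $c$ clock actions. Put $P=P(x)=3m-\varepsilon(1-m)$.

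No main action ties with a clock action against $x$ in either of the following situations.

- (a) If $c=0$, the payoffs of $U$, $D$ and the main actions are within $1/10$ of $1$, $-2$ and $0$, respectively.
- (b) If $c=1$ and $m\le\varepsilon$, the clock payoffs are within $1/10$ of $0$, and the main payoffs are within $1/10$ of $-1$ or of $2$.

Suppose that $k'$ main actions and $c'$ clock actions all tie against $x$, with $k'+c'\ge k+c+1$.

First let $m\ge\varepsilon/4$, so that $k\ge1$ and $|P|\le4m$. For $k\le2$, any $k+1$ coordinates of $Mx$ have range at least $\eta m$. The terms $\lambda_iP$ in (14) have smaller range. So $k'\le k$, which also holds trivially for $k=3$. Thus $c'\ge c+1$.

- If $c'=1$, then $c=0$ and $k'=k\ge1$, contradicting (a).
- If $c'=2$, then $P=0$. So $m\le\varepsilon$, $c=1$ and $k'=k\ge1$, contradicting (b).

Now let $m<\varepsilon/4$. Then $c\ge1$ and $P<0$, so $c'\le1$. Also $k'\le k+1$. For $k=0$ this holds because the $\lambda_i$ are distinct. For $k=1$ it holds because they do not form an arithmetic progression in any order. For $k\ge2$ it is trivial. These bounds force $c=c'=1$ and $k'=k+1$, contradicting (b).

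**Equilibrium.** The columns of $M$ add up to zero. By (18), the fully mixed strategy $\zeta=\frac13\sum_i\zeta^i$ satisfies $K\zeta=0$, so $(\zeta,\zeta)$ is an equilibrium. For any equilibrium $p$, the function $\omega(\cdot,p)$ is nonpositive on $\mathcal X$ and vanishes at the relative interior point $(\zeta,\zeta)$. Thus $p$ equalizes $\mathcal X$, and Lemma 1 gives uniqueness. ∎

### B.8 Proof of Theorem 3

Index the main actions by the $mn$ pure profiles $e$ of the given game. Set $M_{ee'}=c_0\,\omega(e,e')$, with $c_0>0$ small enough that $|M_{ee'}|\le\eta$. By (1), $M$ is skew-symmetric.

Let $\xi_N$ be the product distribution of the profile played in round $N$ of the FP run. Then $(\sigma_N)_e=c_0\langle e,y_N\rangle$. So $(\xi_N)$ is an FP sequence for $M$, and $\max_e(\sigma_N)_e=c_0\,\mathrm{Reg}_{\rm FP}(N)$. Apply Lemma 6 with $\lambda=0$ and $a=(1,0,0,\dots)$. ∎

### B.9 Proof of Proposition 1

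Apply Lemma 7 with any sequence $\tau_n=\ell_n\to\infty$. Part 4 at $\rho=-1$ gives $H_{\tau_n}/\tau_n\to0$ along a subsequence. Hence $H_t=o(t)$, and Lemma 2 gives $\mathrm{Reg}(T)=o(T)$.

For the second statement, take
$$A=\begin{pmatrix}0&-1&2\\0&2&-1\end{pmatrix},$$
and let the column player start at $(\frac12,0,\frac12)$. Let $X$ and $Y$ be the sums of the row and column strategies before round $T$. Then
$$\mathrm{Reg}(T)=\max_i(AY)_i+\max_j(-A^\top X)_j .$$
The first term is at least $(Y_2+Y_3)/2$, and the second is nonnegative.

Suppose that regret is bounded. Then columns $2$ and $3$ are played finitely often. Since $a_k\to0$, the difference between the row player's two scores converges to the final value of $3(Y_3-Y_2)$. This value is nonzero, because $Y_3-Y_2\in\frac12+\mathbb Z$. So she eventually plays a single row forever, and the second term tends to infinity. This is a contradiction. ∎
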